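# A short proof of the asymptotic formula for the number of contingency tables with smooth margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Barvinok–Hartigan formula for the number of $m\times n$ non-negative integer matrices with prescribed smooth row and column sums. The relative error is shown to be $O((m+n)^{-1/2})$, uniformly in the size of the entries. The main observation is that the Brascamp–Lieb inequality bounds the integral of the absolute value of the relevant characteristic function with asymptotically no loss. This makes a separate estimate away from the origin unnecessary.

## 1. Introduction and main result

Fix positive integer vectors $R=(r_1,\dots,r_m)$ and $C=(c_1,\dots,c_n)$ whose coordinates have the same sum. A *contingency table with margins* $(R,C)$ is an $m\times n$ matrix of non-negative integers with row sums $R$ and column sums $C$. We write $\#(R,C)$ for the number of such tables.

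Asymptotic formulas for $\#(R,C)$ were found by Greenhill and McKay [GM08] for sparse tables and by Canfield and McKay [CM10] for constant margins. Barvinok and Hartigan [BH12] treated all dense margins satisfying a smoothness condition. We give a new proof of their theorem, beginning with the definitions needed to state it.

**(1.1) Smooth margins.** For a non-negative matrix $X=(x_{jk})$, put
$$g(X)=\sum_{j,k}\bigl((x_{jk}+1)\ln(x_{jk}+1)-x_{jk}\ln x_{jk}\bigr).$$
This function is strictly concave, so exactly one non-negative real matrix $Z=(\zeta_{jk})$ with margins $(R,C)$ maximizes it. This is the *typical matrix*. Given $0<\delta<1$, the margins are *$\delta$-smooth* if for some $\tau\ge\delta$
$$m\ge\delta n,\qquad n\ge\delta m,\qquad \delta\tau\le\zeta_{jk}\le\tau\quad\text{for all } j,k. \tag{1.1.1}$$
No upper bound is imposed on $\tau$.

**(1.2) Three polynomials.** Let $v_{jk}=\zeta_{jk}(\zeta_{jk}+1)$. For $(s,t)=(s_1,\dots,s_m;t_1,\dots,t_n)\in\mathbb R^{m+n}$, define
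$$\begin{aligned}
q(s,t)&=\frac12\sum_{j,k}v_{jk}(s_j+t_k)^2,\\
f(s,t)&=\frac16\sum_{j,k}v_{jk}(2\zeta_{jk}+1)(s_j+t_k)^3,\\
h(s,t)&=\frac1{24}\sum_{j,k}v_{jk}(6v_{jk}+1)(s_j+t_k)^4.
\end{aligned}$$
The form $q$ vanishes exactly on the multiples of $u=(1,\dots,1;-1,\dots,-1)$. Let $H=u^\perp$, and let $\det q|H$ be the product of the non-zero eigenvalues of the symmetric matrix $M$ such that $q(x)=\langle x,Mx\rangle$. Taking expectations for the probability density on $H$ proportional to $e^{-q}$, set
$$\mu=\mathbf E f^2\qquad\text{and}\qquad\nu=\mathbf E h.$$

**(1.3) Theorem.** *For every $0<\delta<1$ there is a $\gamma(\delta)>0$ such that all $\delta$-smooth margins with $m+n\ge\gamma(\delta)$ satisfy*
$$\#(R,C)=\frac{e^{g(Z)}\sqrt{m+n}}{(4\pi)^{(m+n-1)/2}\sqrt{\det q|H}}\,\exp\Bigl\{-\frac\mu2+\nu\Bigr\}\,(1+\eta),\qquad\text{where}\quad|\eta|\le\frac{\gamma(\delta)}{\sqrt{m+n}}.$$
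*In particular, there is a $\gamma'(\delta)>0$ such that for any $0<\epsilon\le1/2$ the relative error is at most $\epsilon$ whenever $m+n\ge(1/\epsilon)^{\gamma'(\delta)}$.*

The last sentence is Theorem 1.3 of [BH12].

**(1.4) Earlier work.** The integral representation of Section 2 is due to Barvinok and Hartigan [BH10], [BH12]. So is the insight that $f$ is almost Gaussian and $h$ is almost constant. Their proof has four further ingredients:

- entrywise estimates for the inverse of $q$;
- a computation of the moments of $f$ by counting graphs;
- a localization of the integral to a small cube, in several stages;
- a reduction of super-polynomial $\tau$ to polynomial $\tau$, using [D+97].

None of these is needed here. Isaev and McKay [IM18] developed a general theory, based on complex martingales, for the integral over the small cube; see [Is25] for higher order terms. Localization remains a separate task in that approach.

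Applying the Brascamp–Lieb inequality [BL76] to a Fourier integral is an idea of Ball [Ba89]. The closest precedent for Section 5 is the work of Barvinok and Rudelson [BR21]. They apply the inequality, with the same choice of exponents, to the maximum entropy integral for the volume of a polyhedron, and estimate that volume within a factor exponential in the number of equations. We add two observations. First, for smooth margins the inequality is sharp up to a factor of $1+o(1)$, including the term $\nu$. Second, a way of cutting the circle (Lemma 5.3) carries it over to the torus, where the counting problem lives.

The argument of Section 4 is a special case of known methods for Gaussian polynomials [Ch09], [NP09], written as a differential equation for the characteristic function as in [Ti80]. Section 6 uses the idea of Scheffé's lemma [Sc47]. We prove all that we need, apart from the Gaussian Poincaré inequality and Gaussian integration by parts, which are stated in Section 4.

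**(1.5) Notation.** Let $d=m+n-1$. Constants implied by $O$ depend on $\delta$ only, and $d$ is assumed large enough in terms of $\delta$. The letters $\alpha=(j,k)$ and $\beta$ range over the $mn\le d^2$ cells of the table. Put $v_-=\min_\alpha v_\alpha$. By (1.1.1),
$$v_-\ge\delta^2\qquad\text{and}\qquad v_-\ge\delta^2v_\alpha\quad\text{for all }\alpha. \tag{1.5.1}$$

## 2. An integral representation and the plan of the proof

Identify the hyperplane $L=\{t_n=0\}$ with $\mathbb R^d$, and let $\Pi=[-\pi,\pi)^d\subset L$. We use the linear functions
$$y_\alpha=\sqrt{v_\alpha}\,(s_j+t_k)\qquad\text{for }\alpha=(j,k).$$
Let $\xi=(\xi_\alpha)$ be a matrix of independent geometric random variables,
$$\mathbf P\{\xi_\alpha=l\}=\frac1{1+\zeta_\alpha}\Bigl(\frac{\zeta_\alpha}{1+\zeta_\alpha}\Bigr)^l\qquad\text{for } l=0,1,\dots$$
Then $\xi_\alpha$ has mean $\zeta_\alpha$ and variance $v_\alpha$. The characteristic function of $(\xi_\alpha-\zeta_\alpha)/\sqrt{v_\alpha}$ is
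$$\phi_\alpha(x)=\frac{e^{-i\zeta_\alpha x/\sqrt{v_\alpha}}}{1-\zeta_\alpha\bigl(e^{ix/\sqrt{v_\alpha}}-1\bigr)}.$$

**(2.1) Lemma.** *Let $F(s,t)=\prod_\alpha\phi_\alpha(y_\alpha)$. Then*
$$\#(R,C)=\frac{e^{g(Z)}}{(2\pi)^d}\int_\Pi F\ ds\,dt.$$

*Proof.* Let $D=(D_\alpha)$ be a table with margins $(R,C)$. The maximizer $Z$ has positive entries, so the derivative of $g$ at $Z$ in the direction $D-Z$ vanishes:
$$\sum_\alpha(D_\alpha-\zeta_\alpha)\ln(1+1/\zeta_\alpha)=0.$$
Hence
$$-\ln\mathbf P\{\xi=D\}=\sum_\alpha\bigl(\ln(1+\zeta_\alpha)+\zeta_\alpha\ln(1+1/\zeta_\alpha)\bigr)=g(Z).$$
It follows that $\#(R,C)=e^{g(Z)}\,\mathbf P\{\xi\text{ has margins }(R,C)\}$.

Consider the random vector in $\mathbb Z^d$ that lists the deviations of the $m$ row sums and the first $n-1$ column sums of $\xi$ from their prescribed values. It vanishes exactly when $\xi$ has margins $(R,C)$, and its characteristic function is $F$. Fourier inversion completes the proof. $\square$

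**(2.2) The Gaussian measure.** The projection of $L$ onto $H$ along $u$ preserves every $s_j+t_k$ and multiplies volumes by $1/\sqrt{m+n}$. Therefore
$$\Xi:=\int_Le^{-q}\ ds\,dt=\frac{\pi^{d/2}\sqrt{m+n}}{\sqrt{\det q|H}}, \tag{2.2.1}$$
and $\mu,\nu$ can be computed with the density $\Xi^{-1}e^{-q}$ on $L$. From now on, $\mathbf E$ and $\mathbf{var}$ refer to this density.

The map $(s,t)\mapsto y=(y_\alpha)$ identifies $L$ with a $d$-dimensional subspace $V\subset\mathbb R^{mn}$, and $q=\|y\|^2/2$. Thus $y$ is a *standard* Gaussian vector in $V$, and the measure $\Xi^{-1}ds\,dt$ becomes $(2\pi)^{-d/2}dy$. In these coordinates,
$$f=\sum_\alpha a_\alpha y_\alpha^3,\qquad h=\sum_\alpha b_\alpha y_\alpha^4,\qquad\text{where}\quad a_\alpha=\frac{2\zeta_\alpha+1}{6\sqrt{v_\alpha}},\quad b_\alpha=\frac{6v_\alpha+1}{24v_\alpha}.$$
The numbers $a_\alpha$ and $b_\alpha$ are positive, and they are $O(1)$ by (1.5.1).

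**(2.3) The Taylor expansion.** We have $\sqrt{v_\alpha}\ge\max\{\delta,\zeta_\alpha\}$. So for complex $|x|\le\delta/4$,
$$\zeta_\alpha\bigl|e^{ix/\sqrt{v_\alpha}}-1\bigr|\le2|x|\le\tfrac12.$$
In this disc $\ln\phi_\alpha$ is therefore analytic and bounded by $1$ in absolute value. The third and fourth cumulants of $\xi_\alpha$ are $v_\alpha(2\zeta_\alpha+1)$ and $v_\alpha(6v_\alpha+1)$. Cauchy's estimates now give, for real $|x|\le\delta/8$,
$$\ln\phi_\alpha(x)=-\frac{x^2}2-ia_\alpha x^3+b_\alpha x^4+O(|x|^5). \tag{2.3.1}$$
Since $|\phi_\alpha|$ is even, they also give
$$\ln|\phi_\alpha(x)|=-\frac{x^2}2+b_\alpha x^4+O(x^6). \tag{2.3.2}$$
We fix $0<\rho\le\delta/8$, depending on $\delta$ only, such that
$$\Bigl|\ln|\phi_\alpha(x)|+\frac{x^2}2\Bigr|\le\frac{x^2}4\qquad\text{for all }|x|\le\rho\text{ and all }\alpha. \tag{2.3.3}$$

**(2.4) The plan.** In Section 3 we check that every $y_\alpha$ has variance $O(1/d)$. In Section 4 we deduce that $h$ concentrates at $\nu$ and that $\mathbf Ee^{-if}$ is close to $e^{-\mu/2}$. By (2.3.1), the function $F$ is then close to $e^{\nu-q-if}$ on a set carrying almost all of the Gaussian measure. That set already contributes about $e^\nu\Xi$ to the integral of $|F|$.

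In Section 5 we show that the integral of $|F|$ over the whole of $\Pi$ is at most $(1+O(1/d))\,e^\nu\Xi$. So the rest of $\Pi$ contributes almost nothing. Section 6 makes this precise.

## 3. Variances

Let $P$ be the matrix of the orthogonal projection of $\mathbb R^{mn}$ onto $V$. It is the covariance matrix of $y$. We put
$$\lambda_\alpha=P_{\alpha\alpha}=\mathbf Ey_\alpha^2.$$

**(3.1) Lemma.** *We have $0<\lambda_\alpha=O(1/d)$ for all $\alpha$. Consequently,*
$$\sum_\alpha\mathbf E|y_\alpha|^p=O\bigl(d^{\,2-p/2}\bigr)\qquad\text{for }p=4,5,6. \tag{3.1.1}$$

*Proof.* The subspace $V$ contains a vector with no zero coordinate, so $\lambda_\alpha>0$.

Let $y\in V$ and $x_{jk}=y_{jk}/\sqrt{v_{jk}}=s_j+t_k$. For all $j',k'$ we have $x_{jk}=x_{jk'}+x_{j'k}-x_{j'k'}$, and hence
$$x_{jk}^2\le3\bigl(x_{jk'}^2+x_{j'k}^2+x_{j'k'}^2\bigr).$$
Averaging over $j',k'$ and using (1.5.1), we get
$$y_\alpha^2\le\frac3{\delta^2}\Bigl(\frac1n+\frac1m+\frac1{mn}\Bigr)\|y\|^2=O(1/d)\,\|y\|^2.$$
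Now take $y$ to be the $\alpha$-th column of $P$, for which $y_\alpha=\|y\|^2=\lambda_\alpha$. $\square$

## 4. The terms of degree three and four

This section is devoted to the following estimates.

**(4.1) Theorem.** *We have*

1. $\mu=O(1)$, $\ \nu=3\sum_\alpha b_\alpha\lambda_\alpha^2=O(1)$ *and* $\mathbf{var}\,h=O(1/d)$;
2. $\mathbf Ee^{-if}=e^{-\mu/2}+O(d^{-1/2})$.

We use two standard properties of the Gaussian measure. Let $K$ be a smooth function on $\mathbb R^{mn}$ such that $K$ and its gradient $\nabla K$ grow at most polynomially. Integration by parts gives
$$\mathbf E\,y_\alpha K=\mathbf E\,(P\nabla K)_\alpha. \tag{4.1.1}$$
For real $K$, the Poincaré inequality [B+13, Theorem 3.20] states that
$$\mathbf{var}\,K\le\mathbf E\|P\nabla K\|^2\le\mathbf E\|\nabla K\|^2. \tag{4.1.2}$$

**(4.2) Proof of Part (1).** The formula for $\nu$ holds because $\mathbf Ey_\alpha^4=3\lambda_\alpha^2$, and $\nu=O(1)$ by (3.1.1). Since $f$ is odd, $\mu=\mathbf{var}\,f$. By (4.1.2) and (3.1.1),
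$$\mu\le9\sum_\alpha a_\alpha^2\,\mathbf Ey_\alpha^4=O(1)\qquad\text{and}\qquad\mathbf{var}\,h\le16\sum_\alpha b_\alpha^2\,\mathbf Ey_\alpha^6=O(1/d).\qquad\square$$

**(4.3) Proof of Part (2).** Define vectors $A,B$ and a polynomial $T$ by
$$A_\alpha=a_\alpha y_\alpha^2,\qquad B_\alpha=a_\alpha(y_\alpha^2+2\lambda_\alpha),\qquad T=\langle B,P\nabla f\rangle=3\langle B,PA\rangle.$$
Applying (4.1.1) twice, we obtain
$$\mathbf E\,y_\alpha^3K=\mathbf E\,y_\alpha^2(P\nabla K)_\alpha+2\lambda_\alpha\mathbf E\,y_\alpha K=\mathbf E\,(y_\alpha^2+2\lambda_\alpha)(P\nabla K)_\alpha.$$
Multiplying by $a_\alpha$ and summing gives $\mathbf EfK=\mathbf E\sum_\alpha B_\alpha(P\nabla K)_\alpha$.

The choice $K=f$ shows that $\mathbf ET=\mu$. The choice $K=e^{-ixf}$, for real $x$, shows that $\chi(x)=\mathbf Ee^{-ixf}$ satisfies
$$\chi'(x)=-x\,\mathbf E\,Te^{-ixf}.$$
Hence $|\chi'(x)+\mu x\chi(x)|\le\sqrt{\mathbf{var}\,T}$ for $0\le x\le1$. Integrating the derivative of $e^{\mu x^2/2}\chi(x)$ over $[0,1]$, we get
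$$\bigl|\chi(1)-e^{-\mu/2}\bigr|\le\sqrt{\mathbf{var}\,T}.$$

It remains to show that $\mathbf{var}\,T=O(1/d)$. We have
$$\frac{\partial T}{\partial y_\alpha}=6a_\alpha y_\alpha Q_\alpha,\qquad\text{where}\quad Q=P(A+B).$$
Each $Q_\alpha$ is a polynomial of degree at most $2$, and this implies
$$\mathbf E\,y_\alpha^2Q_\alpha^2=O(\lambda_\alpha)\,\mathbf EQ_\alpha^2.$$
Indeed, condition on the component of $y$ orthogonal to the $\alpha$-th column of $P$. Then $Q_\alpha$ becomes a polynomial $p$ of degree at most $2$ in the single standard Gaussian variable $\omega=y_\alpha/\sqrt{\lambda_\alpha}$. On the three-dimensional space of such polynomials, the quadratic form $\mathbf E\,\omega^2p(\omega)^2$ is at most an absolute constant times the positive definite form $\mathbf E\,p(\omega)^2$.

Finally, $P$ is a contraction. By (4.1.2) and Lemma 3.1,
$$\mathbf{var}\,T=O(1/d)\,\mathbf E\|Q\|^2\le O(1/d)\,\mathbf E\|A+B\|^2=O(1/d)\sum_\alpha\lambda_\alpha^2=O(1/d).\qquad\square$$

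## 5. Bounding the integral of $|F|$

The goal of this section is the following inequality.

**(5.1) Theorem.** *We have*
$$\int_\Pi|F|\ ds\,dt\le e^{\nu+O(1/d)}\,\Xi.$$

We first replace the periodic functions $|\phi_\alpha|$ by functions that decay on the line. The Brascamp–Lieb inequality then reduces the problem to integrals in one variable.

**(5.2) The functions $G_\alpha$.** Define
$$G_\alpha(x)=\begin{cases}|\phi_\alpha(x)|&\text{if }|x|\le\rho,\\[2pt] (1+\delta^2x^2/40)^{-1/4}&\text{if }|x|>\rho,\end{cases}$$
and let
$$G(s,t)=\prod_\alpha G_\alpha(y_\alpha),\qquad\theta=(1+v_-)^{-1/4}<1.$$
A direct computation gives
$$\bigl|\phi_\alpha(\sqrt{v_\alpha}\,x)\bigr|=\bigl(1+4v_\alpha\sin^2(x/2)\bigr)^{-1/2}.$$
This function is $2\pi$-periodic and at most $1$. We need three further facts:
$$G_\alpha(\sqrt{v_\alpha}\,x)\ge\bigl|\phi_\alpha(\sqrt{v_\alpha}\,x)\bigr|\qquad\text{if }|x|<\pi/3, \tag{5.2.1}$$
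$$G_\alpha(\sqrt{v_\alpha}\,x)\ge\theta\qquad\text{if }\pi/3\le|x|\le2\pi, \tag{5.2.2}$$
$$\bigl|\phi_\alpha(\sqrt{v_\alpha}\,x)\bigr|\le\theta^2\qquad\text{if }\pi/3\le|x|\le5\pi/3. \tag{5.2.3}$$
The first follows from $|\sin(x/2)|\ge|x|/\pi$. In the second, (1.5.1) gives $\sqrt{v_\alpha}\,|x|\ge\delta>\rho$ and $\delta^2v_\alpha x^2/40\le v_-$. In the third, $4\sin^2(x/2)\ge1$.

**(5.3) Lemma.** *For every $(s,t)\in\Pi$ there is a point $(s',t')\in L$, congruent to $(s,t)$ modulo $2\pi\mathbb Z^d$, such that $|F(s,t)|\le G(s',t')$. Consequently,*
$$\int_\Pi|F|\ ds\,dt\le\int_LG\ ds\,dt.$$

*Proof.* On the circle $\mathbb R/2\pi\mathbb Z$, mark $m$ red points $s_j$ and $n$ blue points $-t_k$. Call the cell $(j,k)$ *far* if the distance between $s_j$ and $-t_k$ on the circle is at least $\pi/3$. Let $N$ be the number of far cells.

For $p\in\{0,\pi\}$, let $m_p$ and $n_p$ be the numbers of red and blue points at distance less than $\pi/3$ from $p$. Label the points $0,\pi$ as $p,p'$ so that $m_p\le m_{p'}$. A red point counted by $m_{p'}$ and a blue point counted by $n_p$ always form a far cell. Therefore
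$$m_pn_p\le m_{p'}n_p\le N.$$

Now cut the circle at $p$. That is, choose $s_j'\equiv s_j$ and $t_k'\equiv t_k$ modulo $2\pi$ so that all $s_j'$ and all $-t_k'$ lie in $[p,p+2\pi)$. The numbers $x_\alpha=s_j'+t_k'$ lie in $(-2\pi,2\pi)$, and the cells fall into three classes:

- the *near* cells, with $|x_\alpha|<\pi/3$;
- the $N$ far cells, with $\pi/3\le|x_\alpha|\le5\pi/3$;
- the *broken* cells, with $|x_\alpha|>5\pi/3$.

Both points of a broken cell are at distance less than $\pi/3$ from $p$ on the circle. So there are at most $m_pn_p\le N$ broken cells. Using first (5.2.1) and (5.2.2), and then (5.2.3), we get
$$G(s',t')\ \ge\ \theta^{2N}\prod_{\alpha\text{ near}}\bigl|\phi_\alpha(\sqrt{v_\alpha}\,x_\alpha)\bigr|\ \ge\ |F(s,t)|.$$
Since $t_n'\in2\pi\mathbb Z$, adding $t_n'u$ moves $(s',t')$ into $L$ without changing the congruences or the numbers $x_\alpha$. This proves the first claim.

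In particular, $|F|$ is bounded by the sum of the translates of $G$ by $2\pi\mathbb Z^d$. The integral of this sum over $\Pi$ is the integral of $G$ over $L$. $\square$

The next lemma is Ball's form [Ba89] of the Brascamp–Lieb inequality. For completeness we include its proof, which is due to Barthe [Bar98]. It uses only that the $G_\alpha$ are positive and continuous outside a finite set.

**(5.4) Lemma.** *Suppose that the numbers*
$$I_\alpha=\frac1{\sqrt{2\pi\lambda_\alpha}}\int_{\mathbb R}G_\alpha(x)^{1/\lambda_\alpha}\,dx$$
*are finite. Then*
$$(2\pi)^{-d/2}\int_V\prod_\alpha G_\alpha(y_\alpha)\ dy\le\prod_\alpha I_\alpha^{\lambda_\alpha}.$$

*Proof.* Let $\psi_\alpha:\mathbb R\to\mathbb R$ be the increasing map that carries the probability density proportional to $G_\alpha^{1/\lambda_\alpha}$ to the centered Gaussian density of variance $\lambda_\alpha$. Outside a finite set, $\psi_\alpha$ is continuously differentiable and
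$$G_\alpha=I_\alpha^{\lambda_\alpha}\,e^{-\psi_\alpha^2/2}\,(\psi_\alpha')^{\lambda_\alpha}.$$
Define $\Psi:V\to V$ by applying $P$ to the vector $(\psi_\alpha(y_\alpha))_\alpha$. Then $\|\Psi(y)\|^2\le\sum_\alpha\psi_\alpha(y_\alpha)^2$. The map $\Psi$ is injective, because for distinct $y,z\in V$
$$\langle\Psi(y)-\Psi(z),\,y-z\rangle=\sum_\alpha\bigl(\psi_\alpha(y_\alpha)-\psi_\alpha(z_\alpha)\bigr)(y_\alpha-z_\alpha)>0.$$

Outside finitely many hyperplanes, the differential $\Psi'(y)$ is the self-adjoint operator on $V$ with quadratic form $w\mapsto\sum_\alpha\psi_\alpha'(y_\alpha)w_\alpha^2$. Let $w^{(1)},\dots,w^{(d)}$ be an orthonormal basis of its eigenvectors. We have $\sum_\alpha(w^{(l)}_\alpha)^2=1$ and $\sum_l(w^{(l)}_\alpha)^2=\lambda_\alpha$. By the concavity of the logarithm,
$$\ln\det\Psi'(y)=\sum_{l=1}^d\ln\Bigl(\sum_\alpha(w_\alpha^{(l)})^2\,\psi_\alpha'(y_\alpha)\Bigr)\ge\sum_\alpha\lambda_\alpha\ln\psi_\alpha'(y_\alpha).$$
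Thus, almost everywhere on $V$,
$$\prod_\alpha G_\alpha(y_\alpha)\le\Bigl(\prod_\alpha I_\alpha^{\lambda_\alpha}\Bigr)\,e^{-\|\Psi(y)\|^2/2}\det\Psi'(y).$$
Integrate over $V$ and change variables. $\square$

**(5.5) Lemma.** *We have $I_\alpha\le1+3b_\alpha\lambda_\alpha+O(\lambda_\alpha^2)$.*

*Proof.* We drop the index $\alpha$. By Lemma 3.1 we may assume that $\lambda\le1/4$.

For $|x|\le\rho$, write $G(x)^{1/\lambda}=e^{-x^2/(2\lambda)}e^w$. By (2.3.2) and (2.3.3), we have $w=(bx^4+O(x^6))/\lambda$ and $|w|\le x^2/(4\lambda)$. The inequality $e^w\le1+w+w^2e^{|w|}$ gives
$$G(x)^{1/\lambda}\le\Bigl(1+\frac{bx^4}\lambda\Bigr)e^{-x^2/(2\lambda)}+O\Bigl(\frac{x^6}\lambda+\frac{x^8}{\lambda^2}\Bigr)e^{-x^2/(4\lambda)}.$$
Integrating the right hand side over $\mathbb R$ and dividing by $\sqrt{2\pi\lambda}$, we get $1+3b\lambda+O(\lambda^2)$.

For $|x|>\rho$, we have
$$G(x)^{1/\lambda}\le(1+\delta^2\rho^2/40)^{1-1/(4\lambda)}\,(1+\delta^2x^2/40)^{-1}.$$
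The contribution of this range to $I$ is therefore exponentially small in $1/\lambda$, and in particular is $O(\lambda^2)$. $\square$

**(5.6) Proof of Theorem 5.1.** By Section 2.2 and Lemmas 5.3–5.5,
$$\frac1\Xi\int_\Pi|F|\ ds\,dt\le(2\pi)^{-d/2}\int_V\prod_\alpha G_\alpha(y_\alpha)\ dy\le\exp\Bigl\{3\sum_\alpha b_\alpha\lambda_\alpha^2+O\Bigl(\sum_\alpha\lambda_\alpha^3\Bigr)\Bigr\}.$$
The first term in the exponent is exactly $\nu$, by Part (1) of Theorem 4.1. The second is $O(1/d)$, by Lemma 3.1. $\square$

## 6. Proof of Theorem 1.3

Define a random variable $\Phi$ on $L$ by $\Phi=e^{q-\nu}F$ on $\Pi$ and $\Phi=0$ outside $\Pi$. By its definition and by Theorem 5.1,
$$\int_\Pi F\ ds\,dt=e^\nu\,\Xi\ \mathbf E\Phi\qquad\text{and}\qquad\mathbf E|\Phi|\le1+O(1/d). \tag{6.1}$$
We compare $\Phi$ with $e^{-if}$. Let
$$\Delta=\min\bigl\{1,\ |\Phi-e^{-if}|\bigr\}\qquad\text{and}\qquad\sigma=\sum_\alpha|y_\alpha|^5.$$
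We claim that everywhere on $L$
$$\Delta=O\bigl(|h-\nu|+\sigma\bigr). \tag{6.2}$$
This is trivial if $\sigma\ge\rho^5$. Otherwise $|y_\alpha|<\rho$ for all $\alpha$, so $|s_j+t_k|\le1/8$ for all $j,k$. Since $t_n=0$, the point $(s,t)$ then lies in $\Pi$, and (2.3.1) gives
$$\Phi=e^{-if}e^w\qquad\text{with}\quad w=h-\nu+O(\sigma).$$
Now (6.2) follows, because $\min\{1,|e^w-1|\}\le2|w|$ for every complex $w$.

By (6.2), Part (1) of Theorem 4.1 and (3.1.1), we have $\mathbf E\Delta=O(d^{-1/2})$.

Next, we have the pointwise inequality
$$|\Phi-e^{-if}|\le|\Phi|-1+2\Delta.$$
Indeed, if $\Delta=1$ it reads $|\Phi-e^{-if}|\le|\Phi|+1$, and if $\Delta<1$ it reads $1-|\Phi|\le|\Phi-e^{-if}|$. Both are cases of the triangle inequality. Taking expectations and using (6.1), we obtain
$$\mathbf E|\Phi-e^{-if}|=O(d^{-1/2}).$$
By Theorem 4.1, and in particular because $\mu=O(1)$,
$$\mathbf E\Phi=e^{-\mu/2}+O(d^{-1/2})=e^{-\mu/2}\bigl(1+O(d^{-1/2})\bigr).$$
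Together with Lemma 2.1 and (6.1), this yields
$$\#(R,C)=\frac{e^{g(Z)}\,\Xi}{(2\pi)^d}\,\exp\Bigl\{-\frac\mu2+\nu\Bigr\}\bigl(1+O(d^{-1/2})\bigr).$$
Substituting (2.2.1) gives the formula of the theorem.

Finally, if $0<\epsilon\le1/2$ and $m+n\ge(1/\epsilon)^{\gamma'}$ with $\gamma'\ge2$, then $m+n\ge2^{\gamma'-2}\epsilon^{-2}$. So the last assertion of the theorem holds once $\gamma'$ is large enough in terms of $\delta$. $\square$
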